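# The symmetric nonnegative inverse eigenvalue problem for 5×5 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all spectra of symmetric nonnegative $5\times5$ matrices. This was the first open case of the symmetric nonnegative inverse eigenvalue problem. In the previously unresolved region, where the third eigenvalue exceeds the trace, the realizable lists are described by two cubic inequalities and one explicitly parametrized hypersurface. The hypersurface cannot be omitted. The main step shows that in this region a list with positive trace and least possible Perron root is realized by a weighted five-cycle with at most two loops.

## 1. Introduction

A list of real numbers is *realizable* if it is the spectrum of a symmetric entrywise nonnegative matrix. The symmetric nonnegative inverse eigenvalue problem asks which lists are realizable. For $n\le4$, a list $\lambda_1\ge\dots\ge\lambda_n$ is realizable if and only if $\sum\lambda_i\ge0$ and $\lambda_1+\lambda_n\ge0$ [2, 9]. The case $n=5$ has been open since those papers of the 1970s.

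Throughout,
$$\sigma=(\lambda_1,\dots,\lambda_5),\qquad \lambda_1\ge\dots\ge\lambda_5,\qquad s=\lambda_1+\dots+\lambda_5,$$
and $e_k$ is the $k$-th elementary symmetric function of $\sigma$.

### Previous results

McDonald and Neumann [13] and Loewy and McDonald [10] settled the case $\lambda_3\le s$, and Spector [15] settled the case $s=0$. In the remaining region $0<s<\lambda_3$ only partial results were known.

- Spector [16] realized part of the region with two families of matrices.
- Loewy and Spector [11] excluded the lists with $s\ge\lambda_1/2$.
- Loewy [8] proved a necessary inequality for the third moment.
- Johnson, Marijuán and Pisonero [5, 6] excluded many lists with repeated eigenvalues; see also [12].
- Jin, Ke and Sui [4] recently excluded the lists with $4\lambda_1\le9\lambda_3-s$.

Our starting point is Šmigoc's paper [14]. She proves that if $\sigma$ is realizable and $d_1\ge\sum_{i\ge2}|d_i|$, then $(\lambda_i+d_i)_i$ is realizable. She then studies extreme lists by means of Laffey's commuting certificate [7]. Here we analyze the certificate equations completely in the unresolved region.

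### The solution

Put $g=s/2$ and define two cubic forms:
$$
\begin{aligned}
\Phi_1&=(\lambda_1+\lambda_2+\lambda_5)(\lambda_2+\lambda_3+\lambda_5)(\lambda_2+\lambda_4+\lambda_5)-\lambda_2\lambda_5(s+\lambda_2+\lambda_5),\\
\Phi_2&=(g-\lambda_2-\lambda_4)(g-\lambda_2-\lambda_3-\lambda_5)(g-\lambda_3-\lambda_4-\lambda_5)-(g-\lambda_3-\lambda_5)(\lambda_3-g)(g-\lambda_5).
\end{aligned}
$$

For $a,b,m,b',a'>0$ and $x,y\ge0$, let
$$
W=\begin{pmatrix}
0&\sqrt a&0&0&\sqrt{a'}\\
\sqrt a&x&\sqrt b&0&0\\
0&\sqrt b&0&\sqrt m&0\\
0&0&\sqrt m&0&\sqrt{b'}\\
\sqrt{a'}&0&0&\sqrt{b'}&y
\end{pmatrix},\qquad P=\sqrt{aa'bb'm}. \tag{1}
$$
The spectrum of $W$ is determined by
$$
\begin{gathered}
e_1=x+y,\qquad e_2=xy-(a+a'+b+b'+m),\qquad e_3=-x(a'+b'+m)-y(a+b+m),\\
e_4=ab'+a'b+bb'+m(a+a'-xy),\qquad e_5=m(ay+a'x)+2P.
\end{gathered}\tag{2}
$$

Given $0<u<v<1$ and $h\ge0$, define $\varphi,\psi\in(0,1]$ by $\varphi^{-1}-\varphi=hu$ and $\psi^{-1}-\psi=hv$. Let $T(u,v,h)$ be the matrix (1) with
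$$
\begin{gathered}
a=\frac1{1+\varphi},\qquad a'=\frac1{1+\psi},\qquad m=\frac1{1+\varphi\psi},\\
b=\frac{a\varphi}{1-u},\qquad b'=\frac{a'\psi}{1-v},\qquad
x=\frac{Pv}{ma\varphi},\qquad y=\frac{Pu}{ma'\psi}.
\end{gathered}\tag{3}
$$
Let $\mathcal T\subset\mathbb R^5$ be the four-parameter family of decreasingly ordered spectra of the positive multiples of these matrices.

**Theorem 1.** *The list $\sigma$ is realizable if and only if*
$$s\ge0,\qquad \lambda_1+\lambda_5\ge0,\qquad \lambda_2+\lambda_5\le s, \tag{N}$$
*and at least one of the following holds:*

- **(A)** $\lambda_3\le s$;
- **(B)** $\Phi_1(\sigma)\ge0$;
- **(C)** $\Phi_2(\sigma)\ge0$;
- **(D)** $(\lambda_1-\varepsilon,\lambda_2,\dots,\lambda_5)\in\mathcal T$ *for some* $\varepsilon\ge0$.

The set $\mathcal T$ is given parametrically, and we do not compute an implicit equation for it. Section 6 shows that (D) cannot be omitted, and that for given $\lambda_2,\dots,\lambda_5$ it involves only finitely many candidate Perron roots.

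Call $\sigma$ *hard* if $0\le s<\lambda_3$ and $\lambda_1+\lambda_5\ge0$. A hard list satisfies
$$\lambda_2+\lambda_4=(s-\lambda_3)-(\lambda_1+\lambda_5)<0,\qquad\text{so}\qquad \lambda_3>0>\lambda_4. \tag{4}$$
Call a realizable hard list *minimal* if $(\lambda_1-\varepsilon,\lambda_2,\dots,\lambda_5)$ is not realizable for any $0<\varepsilon\le\lambda_1-\lambda_2$. Theorem 1 rests on the following structure theorem.

**Theorem 2.** *Let $\sigma$ be minimal with $s>0$. Then the graph of every realizing matrix is a five-cycle, and some realizing matrix has the form (1). Moreover, $\Phi_1(\sigma)=0$, or $\Phi_2(\sigma)=0$, or $\sigma\in\mathcal T$.*

The new results are Theorem 2, the family $\mathcal T$, and the necessity of (B), (C) or (D) when $0<s<\lambda_3$. The sufficiency of (B) and (C) is essentially due to Spector [16], and we include a short proof. The certificate was used in [10, 11] to reduce to two zero patterns, the five-cycle with and without a chord. It was used in [4] for matrices with positive diagonal. We eliminate the chord, and then remove loops by deformations from the theory of periodic Jacobi matrices [1, 3].

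The *graph* of a symmetric matrix records its nonzero off-diagonal entries. A *loop* is a positive diagonal entry. We write $A_C$ for the principal submatrix of $A$ on the index set $C$, and $t_i=A_{ii}$.

## 2. Sufficiency

### The known case

For completeness we prove the known parts of Theorem 1. The first two inequalities in (N) are the trace and Perron conditions.

For the third we may assume by continuity that the realizing matrix $A$ is positive. An eigenvector for $\lambda_2$ has entries of both signs, and we may assume that its positive entries are indexed by a set $C$ with $|C|\le2$. Restricting the eigenvalue equation to $C$ gives $\rho(A_C)\ge\lambda_2$. Enlarge $C$ to two elements if necessary. The smaller eigenvalue of $A_C$ is at least $\lambda_5$, so $s\ge\operatorname{tr}A_C\ge\lambda_2+\lambda_5$.

Now assume (N) and (A).

- If $\lambda_3\ge0$, take the direct sum of $(\lambda_3)$ and a realization of $(\lambda_1,\lambda_2,\lambda_4,\lambda_5)$.
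- If $\lambda_2\le0$, apply Šmigoc's theorem to the zero list.
- If $\lambda_2>0>\lambda_3$, put $\delta=\max(0,-\lambda_2-\lambda_5)$. The lists $(\lambda_1-\delta,\lambda_3,\lambda_4)$ and $(\lambda_2,\lambda_5+\delta)$ are realizable, and $\lambda_1-\delta\ge\lambda_2$. Apply Šmigoc's theorem to their union.

### Conditions (B), (C) and (D)

Condition (D) is sufficient: add $\varepsilon\xi\xi^{\top}$ to the corresponding multiple of $T(u,v,h)$, where $\xi$ is its unit Perron vector. The next lemma handles (B) and (C).

**Lemma 3.** *We have*
$$\Phi_1=e_3+s(\lambda_2^2+\lambda_5^2),\qquad \Phi_2=e_3+g\bigl(g^2-e_2+(g-\lambda_3-\lambda_5)^2\bigr). \tag{5}$$
*Suppose that $\sigma$ is hard and $\Phi_i(\sigma)\ge0$. Then:*

1. *$\sigma$ is realizable. If $\Phi_i(\sigma)>0$, it has a realization whose graph has seven edges.*
2. *$\Phi_i$ stays nonnegative when $\lambda_1$ is increased.*

*Proof.* Put $(\kappa,\ell,j,k)=(s,0,2,3)$ if $i=1$, and $(\kappa,\ell,j,k)=(0,g,3,2)$ if $i=2$. Let
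$$M=\ell-\lambda_j-\lambda_5,\qquad B_-=(\lambda_j-\ell)(\ell-\lambda_5),\qquad q(z)=(z-\lambda_1)(z-\lambda_k)(z-\lambda_4).$$
By definition,
$$\Phi_i=(\lambda_1-M)(M-\lambda_k)(M-\lambda_4)-(M-\kappa)B_-. \tag{6}$$
If $M\ne\kappa$, put $B_+=-q(M)/(M-\kappa)$ and $E=q(\kappa)/(M-\kappa)$. Then $\Phi_i=(M-\kappa)(B_+-B_-)$. Since $\kappa+2\ell=s$, we have
$$
\begin{aligned}
(z-\lambda_j)(z-\lambda_5)&=(z-\ell)(z+M)-B_-,\\
q(z)&=(z-\kappa)(z-\ell)(z-M)-B_+(z-\kappa)-E(z-M).
\end{aligned}\tag{7}
$$

Multiply the two polynomials in (7). For $i=1$ we find
$$-e_3=s(M^2+B_++B_-)-M(B_+-B_-),\qquad \lambda_2^2+\lambda_5^2=M^2+2B_-.$$
For $i=2$ we find
$$-e_3=g(2M^2+B_++B_-+E)-M(B_+-B_-),\qquad e_2=g^2-M^2-B_+-B_--E.$$
This proves (5) when $M\neq\kappa$, and hence always.

Now let $\sigma$ be hard with $\Phi_i\ge0$. By (4) and $\lambda_1+\lambda_5\ge0$, the numbers $M$, $\lambda_1-M$, $M-\lambda_4$ and $B_-$ are positive. We claim that $M>\lambda_k$.

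If $\kappa<M\le\lambda_k$, then (6) is negative. If $M\le\kappa$, then $i=1$, and
$$\lambda_1-M\ge\lambda_2,\qquad M-\lambda_4>-\lambda_5,\qquad \lambda_3-M>s-M\ge0,$$
so (6) is again negative. Thus $M>\lambda_k>\kappa$. It follows that $E>0$ and $B_+\ge B_->0$.

Define $\alpha,\beta>0$ and $\gamma\ge0$ by $2\alpha^2=E$ and $\beta\pm\gamma=\sqrt{B_\pm}$. The matrix
$$
\begin{pmatrix}
\kappa&\alpha&0&0&\alpha\\
\alpha&\ell&\beta&\gamma&0\\
0&\beta&0&M&\gamma\\
0&\gamma&M&0&\beta\\
\alpha&0&\gamma&\beta&\ell
\end{pmatrix}
$$
commutes with the reversal of the last four coordinates. Its characteristic polynomials on the odd and even subspaces are the two polynomials in (7), so it realizes $\sigma$. If $\Phi_i>0$, then $\gamma>0$. This proves part 1.

For part 2, note that $\Phi_1$ is affine in $\lambda_1$ with slope $(M-\lambda_3)(M-\lambda_4)+B_->0$. For $i=2$ write
$$\Phi_2/M=(g-\lambda_2-\lambda_4)(1-\lambda_2/M)(M-\lambda_4)-(\lambda_3-g)(g-\lambda_5).$$
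As $\lambda_1$ increases, so do $g$ and $M$. The three positive factors in the first term then increase. The last product decreases because $\lambda_3+\lambda_5-2g<0$. ∎

## 3. Minimal lists are realized only by five-cycles

In Sections 3 and 4, $\sigma$ is minimal, $s>0$, and $A$ is any matrix realizing $\sigma$. Exactly three eigenvalues of $A$ exceed $s$.

**Lemma 4.**

1. *A symmetric nonnegative matrix of order $k\le4$ and trace at most $s$ has at most $\lfloor k/2\rfloor$ eigenvalues exceeding $s$.*
2. *Every $3\times3$ principal submatrix of $A$ has an eigenvalue exceeding $s$.*
3. *The graph of $A$ is connected and has minimum degree at least $2$.*

*Proof.* Part 1 is clear for $k\le2$. For $k=3,4$, the largest and smallest eigenvalues have nonnegative sum, so the remaining ones have sum at most $s$. Part 2 follows from interlacing.

If $A$ were reducible, part 1 would allow only two eigenvalues exceeding $s$. If a vertex had just one neighbor, deleting that neighbor would leave a direct sum of blocks of orders $1$ and $3$. By part 1 this submatrix has at most one eigenvalue exceeding $s$, whereas interlacing requires two. ∎

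The next lemma is Laffey's certificate [7], in the form noted in [11] and [14].

**Lemma 5.** *There is a nonzero symmetric nonnegative matrix $Y$ with $AY=YA$ and $A_{ij}Y_{ij}=0$ for all $i,j$.*

*Proof.* No positive matrix realizes $\sigma$, since subtracting a small multiple of its Perron projection would contradict minimality.

If $K$ were skew-symmetric and $KA-AK$ were positive at every zero position of $A$, then $e^{\varepsilon K}Ae^{-\varepsilon K}$ would be positive for small $\varepsilon>0$. So no such $K$ exists. By Gordan's theorem of the alternative, there is a nonzero symmetric $Y\ge0$, supported on the zero positions of $A$, with
$$0=\operatorname{tr}\bigl(Y(KA-AK)\bigr)=\operatorname{tr}\bigl(K(AY-YA)\bigr)$$
for all skew-symmetric $K$. Since $AY-YA$ is skew-symmetric, it vanishes. ∎

Fix such a $Y$ and write $d_i=Y_{ii}$, so that $t_id_i=0$.

**Lemma 6.** *The graph of $Y$ is connected.*

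*Proof.* Let $\xi>0$ be the Perron vector of $A$. Since $\lambda_1$ is simple, $Y\xi=\rho\xi$ for some $\rho$. For each component $C$ of the graph of $Y$, the number $\rho$ is then a simple eigenvalue of $Y_C$, with eigenvector $\xi_C$.

The vectors $\xi_C$, extended by zeros, span an eigenspace $V$ of $Y$. Hence $V$ and $V^\perp$ are $A$-invariant. Also $A_C$ commutes with $Y_C$, so $\xi_C$ is an eigenvector of $A_C$. Being positive, it belongs to the eigenvalue $\rho(A_C)$.

Suppose that there is more than one component.

*Some component $C$ has three vertices.* One of them, say $j$, is adjacent in $Y$ to both others, so it is isolated in $A_C$. Then $\rho(A_C)=t_j\le s$, contrary to Lemma 4.

*Some component $C$ has four vertices.* The plane $V$ contains a coordinate vector, so $A|_V$ has an eigenvalue at most $s$. The eigenvalues of $A|_{V^\perp}$ are those of $A_C$ with the largest removed, and at most one of them exceeds $s$. So at most two eigenvalues of $A$ exceed $s$, a contradiction.

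*All components have at most two vertices.* Each $A_C$ is then diagonal and positive semidefinite. Both $V$ and $V^\perp$ have orthonormal bases of vectors supported on single components. Hence $A|_V$ and $A|_{V^\perp}$ have nonnegative traces, so each trace is at most $s$. In the basis of normalized vectors $\xi_C$, the matrix of $A|_V$ is nonnegative. By Lemma 4, the number of eigenvalues of $A$ exceeding $s$ is at most $1+1$ if $\dim V=3$, and at most $2+0$ if $\dim V=4$. If $\dim V=5$, then $Y=\rho I\ne0$, which forces $s=0$. Each case is a contradiction. ∎

By Lemma 4, the graph of $Y$ has maximum degree at most $2$. It is therefore a path or a five-cycle.

**Lemma 7.** *The graph of $Y$ is not a path.*

*Proof.* Suppose it is the path $1,2,3,4,5$, with $y_i=Y_{i,i+1}>0$. Name the remaining off-diagonal entries of $A$ as follows:
$$r=A_{13},\quad r'=A_{35},\quad c=A_{24},\quad f=A_{15},\quad \alpha=A_{14},\quad \beta=A_{25}.$$
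Vertices $2,3,4$ have degree at least $2$ in $A$, so $r,r',c,\alpha,\beta>0$. Lemma 4, applied to $\{1,2,3\}$, $\{3,4,5\}$ and $\{2,3,4\}$, gives
$$r^2>(s-t_1)(s-t_3),\qquad r'^2>(s-t_3)(s-t_5),\qquad c^2>(s-t_2)(s-t_4). \tag{8}$$

The entries $(1,2),(4,5),(1,3),(3,5)$ of $AY=YA$ read
$$y_1(t_2-t_1)=ry_2,\quad y_4(t_4-t_5)=r'y_3,\quad r(d_1-d_3)=\alpha y_3,\quad r'(d_5-d_3)=\beta y_2. \tag{9}$$
Thus $t_2,t_4,d_1,d_5>0$, and so $d_2=d_4=t_1=t_5=0$. Entry $(2,4)$ now gives $\beta y_4=\alpha y_1$. Scale $Y$ so that $y_1=\beta$ and $y_4=\alpha$, and put
$$p=\frac{y_2}{y_1}=\frac{t_2}{r},\qquad p'=\frac{y_3}{y_4}=\frac{t_4}{r'}.$$
By (8) we have $r,r'>t_2+t_4$, so $p+p'<1$. Reversing the path if necessary, assume $p\le p'$.

The entries $(2,3),(3,4),(1,4)$ of $AY=YA$ give
$$c\alpha p'=\beta\bigl(r(1-p^2)+pt_3\bigr),\qquad c\beta p=\alpha\bigl(r'(1-p'^2)+p't_3\bigr), \tag{10}$$
$$f=d_1+c\beta/\alpha-rp'.$$
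By the second equation in (10),
$$c\beta/\alpha\ge(r'-t_4p')/p\ge t_2p'/p=rp'.$$
Using (9) and the first equation in (10), we obtain
$$f\ge d_1\ge\alpha^2p'/r\ge\alpha\beta(1-p^2)/c.$$

Put $\tau=\sqrt{(s-t_2)(s-t_4)}=\sqrt{(t_3+t_4)(t_2+t_3)}$. Each of $p^2$, $p'^2$ and $1-p'^2$ is at most $1-p^2$. Multiplying the equations in (10) therefore gives
$$c^2p^2p'^2=\bigl((1-p^2)t_2+p^2t_3\bigr)\bigl((1-p'^2)t_4+p'^2t_3\bigr)\le(1-p^2)^2\tau^2.$$
So $cp^2\le(1-p^2)\tau$, that is, $c\le(1-p^2)(c+\tau)$. Hence
$$f\ge\frac{\alpha\beta}{c+\tau}. \tag{11}$$

By (8), $D=c^2-\tau^2>0$. So the block of $A-sI$ on $\{2,4\}$ has one positive and one negative eigenvalue. Its Schur complement, on $\{1,3,5\}$, is
$$
Z=\begin{pmatrix}
-s-\alpha^2(s-t_2)/D&r&f-\alpha\beta c/D\\
r&t_3-s&r'\\
f-\alpha\beta c/D&r'&-s-\beta^2(s-t_4)/D
\end{pmatrix}.
$$
Since $A-sI$ has three positive eigenvalues, $Z$ has two. By (11), the corner entry $\zeta=f-\alpha\beta c/D$ is at least $-\alpha\beta\tau/D$.

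If $\zeta\le0$, then $\zeta^2\le\alpha^2\beta^2\tau^2/D^2$. The block of $Z$ on $\{1,5\}$ is then negative semidefinite, so $Z$ has at most one positive eigenvalue.

If $\zeta>0$, replace the diagonal of $Z$ by zeros. This does not decrease any eigenvalue. The result is a nonnegative $3\times3$ matrix of trace zero, whose middle eigenvalue is at most $0$. Again $Z$ has at most one positive eigenvalue, a contradiction. ∎

So the graph of $Y$ is a five-cycle. By Lemma 4, the graph of $A$ is the whole complementary five-cycle. This proves the first assertion of Theorem 2. In view of Lemma 3, it also shows that
$$\Phi_1(\sigma)\le0,\qquad \Phi_2(\sigma)\le0. \tag{12}$$

## 4. Removing adjacent loops

Index the cycle of $A$ by $\mathbb Z/5$. Put
$$c_i=A_{i,i+1}>0,\qquad a_i=c_i^2,\qquad P=\prod_i c_i,\qquad \pi_i=\frac{P}{a_{i-1}a_i},$$
and write $Y_{i-1,i+1}=c_{i-1}c_iw_i$ with $w_i>0$. The entries $(i,i+1)$ and $(i-1,i+1)$ of $AY=YA$ are
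$$d_{i+1}-d_i=a_{i+1}w_{i+1}-a_{i-1}w_i, \tag{$\mathrm E_i$}$$
$$w_i(t_{i+1}-t_{i-1})=\pi_i(w_{i+2}-w_{i-2}). \tag{$\mathrm F_i$}$$
As in (1), we also write $(a_0,a_1,a_2,a_3,a_4)=(a,b,m,b',a')$.

**Lemma 8.** *No realization of $\sigma$ has five loops.*

*Proof.* We lower $\lambda_1$ using the inverse construction for periodic Jacobi matrices (compare [1]).

Suppose that all $t_i>0$. The tridiagonal matrix $J=A_{\{1,2,3,4\}}$ has simple eigenvalues $\mu_1>\dots>\mu_4$, and $\mu_1<\lambda_1$. Let $\chi$ be its characteristic polynomial. Choose unit eigenvectors with first entries $f_j>0$ and last entries $l_j$, and put $F_j=c_0f_j$ and $L_j=c_4l_j$. The corner entry of $(zI-J)^{-1}$ is $c_1c_2c_3/\chi(z)$. Taking residues, and using a Schur complement, we get
$$F_jL_j=\frac{P}{\chi'(\mu_j)},\qquad \frac{\det(zI-A)}{\chi(z)}=z-t_0-\sum_{j=1}^4\frac{(F_j+L_j)^2}{z-\mu_j}. \tag{13}$$

Replace the root $\lambda_1$ of $\det(zI-A)$ by $\lambda_1-\varepsilon$, where $\varepsilon>0$ is small. In the partial fraction expansion (13), this replaces $t_0$ by $t_0-\varepsilon$ and multiplies the $j$-th numerator by
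$$\theta_j^2=1-\frac{\varepsilon}{\lambda_1-\mu_j},\qquad\text{where } \theta_j\ge\theta_1>0.$$
The equations
$$\tilde F_j+\tilde L_j=\theta_j(F_j+L_j),\qquad \tilde F_j\tilde L_j=\theta_1^2F_jL_j$$
have discriminant at least $\theta_1^2(F_j-L_j)^2\ge0$. So they have real solutions tending to $(F_j,L_j)$ as $\varepsilon\to0$.

Put $\tilde c_0=\|\tilde F\|$ and $\Delta=\operatorname{diag}(\mu_j)$. Let $\tilde J$ be the matrix of $\Delta$ in the basis obtained by Gram–Schmidt from $\tilde F,\Delta\tilde F,\Delta^2\tilde F,\Delta^3\tilde F$. It is tridiagonal with positive off-diagonal entries $\tilde c_1,\tilde c_2,\tilde c_3$. Its unit eigenvectors have first entries $\tilde F_j/\tilde c_0$, and $\tilde J\to J$ as $\varepsilon\to0$.

Border $\tilde J$ using $t_0-\varepsilon$, $\tilde c_0$ and $\tilde c_4=\theta_1^2P/(\tilde c_0\tilde c_1\tilde c_2\tilde c_3)$, and call the result $\tilde A$. The first identity in (13), applied to $\tilde A$, shows that its numbers $L_j$ are the $\tilde L_j$. The second then shows that its spectrum is $(\lambda_1-\varepsilon,\lambda_2,\dots,\lambda_5)$. For small $\varepsilon$ it is nonnegative, contrary to minimality. ∎

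**Lemma 9.**

1. *If $t_0$ is the only zero diagonal entry, then $t_1=t_4$.*
2. *If $t_2,t_3$ are the only zero diagonal entries, then $(m/b-1)/t_1=(m/b'-1)/t_4$.*

*Proof.* We use the first two periodic Toda flows. For real $\zeta_1,\zeta_2$, put $k_i=\zeta_1+\zeta_2(t_i+t_{i+1})$. Define the skew-symmetric matrix $K=K(A)$ by
$$K_{i,i+1}=c_ik_i,\qquad K_{i-1,i+1}=\zeta_2c_{i-1}c_i.$$
Then
$$(KA-AK)_{i-1,i+1}=c_{i-1}c_i\bigl(k_{i-1}-k_i+\zeta_2(t_{i+1}-t_{i-1})\bigr)=0.$$
So the isospectral flow $\dot A=KA-AK$ stays in the space of symmetric matrices supported on the cycle and the diagonal. Along it,
$$\dot t_i=2(a_ik_i-a_{i-1}k_{i-1}).$$
By Lemma 8, no choice of $(\zeta_1,\zeta_2)$ can give $\dot t_i>0$ at every zero diagonal entry.

In case 1, $\dot t_0/2=\zeta_1(a-a')+\zeta_2(at_1-a't_4)$ must therefore vanish identically. So $a=a'$ and $t_1=t_4$.

In case 2, the linear forms
$$\dot t_2/2=\zeta_1(m-b)-\zeta_2bt_1,\qquad \dot t_3/2=\zeta_1(b'-m)+\zeta_2b't_4$$
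must be dependent. So $(m-b)b't_4=(m-b')bt_1$. ∎

**Lemma 10.** *If $t_2,t_3>0$ and $t_1=t_4$, then $\sigma$ has a realization with fewer loops than $A$.*

*Proof.* Equation $(\mathrm F_0)$ gives $w_2=w_3$. Since $d_2=d_3=0$, equation $(\mathrm E_2)$ then gives $c_1=c_3$. In the vertex order $0;1,4;2,3$ we have
$$
A=\begin{pmatrix}t_0&\mathbf c^\top&0\\ \mathbf c&t_1I&c_1I\\0&c_1I&C\end{pmatrix},\qquad
\mathbf c=\begin{pmatrix}c_0\\c_4\end{pmatrix},\qquad
C=\begin{pmatrix}t_2&c_2\\c_2&t_3\end{pmatrix}.
$$
Conjugate by $1\oplus R_\theta\oplus R_\theta$, where $R_\theta$ is a plane rotation. Only $\mathbf c$ and $C$ change.

There is a first $\theta>0$ at which one of their entries vanishes, since a half-turn negates $\mathbf c$. At this angle the matrix is still nonnegative and realizes $\sigma$. By Lemma 4, no edge of the cycle has vanished. So a loop has vanished. ∎

To exclude three consecutive loops we need an inequality for paths.

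**Lemma 11.** *Let $x,y,b,m,b'>0$. Let $\mu_1>\dots>\mu_4$ be the eigenvalues of the symmetric tridiagonal matrix with diagonal $(x,0,0,y)$ and off-diagonal $(\sqrt b,\sqrt m,\sqrt{b'})$. Suppose that*
$$\mu_2\ge x+y,\qquad \mu_2+\mu_4\le0,\qquad xb+yb'\le(x+y)\sqrt{bb'}.$$
*Then $\mu_2^2+\mu_4^2>b+m+b'$.*

*Proof.* Put
$$X=x+y,\qquad N=b+m+b',\qquad \bar b=\frac{xb+yb'}X,\qquad k=\frac{xy}X\le\frac X4.$$
The characteristic polynomial is
$$z^4-Xz^3+(xy-N)z^2+X(N-\bar b)z+bb'-mxy.$$
Put
$$S=-(\mu_2+\mu_4),\qquad \Pi=-\mu_2\mu_4,\qquad \epsilon=\mu_2^2+\mu_4^2-N,\qquad \Pi_1=\Pi-\epsilon.$$
Then $S\ge0$, $\Pi=\mu_2(S+\mu_2)\ge X(S+X)$, and $N=S^2+\Pi+\Pi_1$. The coefficients of $z^3$ and $z^2$ show that the polynomial factors as
$$(z^2+Sz-\Pi)\bigl(z^2-(S+X)z+SX+xy-\Pi_1\bigr).$$
The two remaining coefficients give
$$X(\Pi_1-\bar b)=S(xy+\epsilon),\qquad bb'+xy(b+b')=\Pi(\Pi_1-SX)+xy(S^2+\Pi_1).$$

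Suppose that $\epsilon\le0$. The first equation gives $0<\Pi\le\Pi_1\le\bar b+Sk$. Also $xyS(S+k)=SkX(S+k)\le Sk\Pi$. The second equation therefore gives
$$
\begin{aligned}
bb'+xy(b+b')&\le\Pi(\bar b+2Sk-SX)+xy\bar b\\
&\le\Pi(\bar b-Sk)+xy\bar b\ \le\ \bar b^{\,2}+xy\bar b.
\end{aligned}
$$
This is impossible, because $\bar b^{\,2}\le bb'$ and $\bar b<b+b'$. ∎

**Lemma 12.** *The set of loops of $A$ is not $\{4,0,1\}$.*

*Proof.* Suppose it is, and put $x=t_1$ and $y=t_4$. By reflection we may assume $x\ge y$. We will show that $\Phi_1(\sigma)>0$.

We have $d_4=d_0=d_1=0$. Scale $Y$ so that $w_0=\pi_0$. Then $(\mathrm E_0)$ and $(\mathrm E_4)$ give $w_1=\pi_1$ and $w_4=\pi_4$. Equations $(\mathrm F_2)$ and $(\mathrm F_3)$ become
$$xw_2=\pi_2(\pi_0-\pi_4)=b'-a,\qquad yw_3=\pi_3(\pi_0-\pi_1)=b-a'. \tag{14}$$
In particular $b'>a$ and $b>a'$. Put $N=b+m+b'$. Summing the principal minors of order three gives
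$$e_3=t_0xy-t_0N-x(a'+b'+m)-y(a+b+m).$$
Hence
$$e_3+sN=t_0xy+x(b-a')+y(b'-a)>0. \tag{15}$$

Next we check that
$$xb+yb'\le(x+y)\sqrt{bb'}. \tag{16}$$
By Lemma 9, $m=b(1+\gamma x)=b'(1+\gamma y)$ for some real $\gamma$. If $x=y$, then $b=b'$ and (16) holds.

Let $x>y$. Equations $(\mathrm F_4)$, $(\mathrm F_1)$ and $(\mathrm F_0)$ give
$$w_2=\pi_1-t_0,\qquad w_3=\pi_4-t_0,\qquad x-y=w_2-w_3=\pi_1-\pi_4.$$
Put $\eta=\pi_0-\pi_4-x=\pi_0-\pi_1-y$. By (14),
$$w_2=\pi_2(1+\eta/x),\qquad w_3=\pi_3(1+\eta/y).$$
Equation $(\mathrm E_1)$ gives $d_2=m(w_2-\pi_2)$, so $\eta\ge0$. Since $w_2>w_3$, it follows that $\pi_2>\pi_3$, that is, $b<b'$. Hence $\gamma>0$, and
$$x^2b=\frac{mx^2}{1+\gamma x}>\frac{my^2}{1+\gamma y}=y^2b'.$$
So $(\sqrt b-\sqrt{b'})(x\sqrt b-y\sqrt{b'})<0$, which gives (16).

Let $\mu_1>\dots>\mu_4$ be the eigenvalues of $A_{\{1,2,3,4\}}$. Interlacing and (4) give
$$\mu_2\ge\lambda_3>s>x+y,\qquad \mu_2+\mu_4\le\lambda_2+\lambda_4<0.$$
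By interlacing and Lemma 11, $\lambda_2^2+\lambda_5^2\ge\mu_2^2+\mu_4^2>N$. Now (5) and (15) give $\Phi_1(\sigma)>0$, contrary to (12). ∎

**Proposition 13.** *Some realization of $\sigma$ has the form (1).*

*Proof.* Choose a realization with as few loops as possible, and suppose that two of its loops are adjacent. Up to a symmetry of the cycle, the set of loops is one of
$$\{2,3\},\qquad\{0,2,3\},\qquad\{1,2,3,4\},\qquad\{4,0,1\},\qquad\mathbb Z/5.$$
Lemma 10 excludes the first two. Lemmas 9 and 10 exclude the third. Lemma 12 excludes the fourth, and Lemma 8 the fifth. So there is either one loop or a pair of nonadjacent loops. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

It remains to prove the last assertion. Let $A$ have the form (1). By (12), it suffices to show that $\Phi_1\ge0$, or $\Phi_2\ge0$, or $\sigma\in\mathcal T$.

*One loop.* Deleting the vertex with the loop leaves a path with zero diagonal. Its eigenvalues are $\pm\mu,\pm\nu$ with $\mu\ge\nu\ge0$, and (2) gives $e_3=-s(\mu^2+\nu^2)$. By interlacing, $\lambda_2\ge\nu$ and $\lambda_5\le-\mu$. So $\Phi_1\ge0$ by (5).

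*Two loops.* Now $x,y>0$, so $d_1=d_4=0$. Equations $(\mathrm F_4)$ and $(\mathrm F_1)$ give $w_1=w_2$ and $w_3=w_4$. Normalize $w_0=1$, and define $u,v,\varphi,\psi$ by
$$w_1=1-u,\qquad w_4=1-v,\qquad b(1-u)=a\varphi,\qquad b'(1-v)=a'\psi.$$
Equations $(\mathrm F_2)$ and $(\mathrm F_3)$ become
$$x=\frac{Pv}{ma\varphi},\qquad y=\frac{Pu}{ma'\psi}.$$
Thus $\varphi,\psi>0$ and $u,v\in(0,1)$.

Equations $(\mathrm E_0)$ and $(\mathrm E_4)$ give $d_0=a'-a\varphi=a-a'\psi$. Hence $a(1+\varphi)=a'(1+\psi)$. After scaling $A$, we may assume that both sides equal $1$. Then
$$d_0=aa'(1-\varphi\psi). \tag{17}$$
Equations $(\mathrm E_1)$ and $(\mathrm E_3)$ give
$$d_2=(m-a)(1-u),\qquad d_3=(m-a')(1-v). \tag{18}$$
The two remaining equations, $(\mathrm E_2)$ and $(\mathrm F_0)$, now read
$$m(v-u)=a'v-au,\qquad m(v-u)=\frac{a'v}{\varphi}-\frac{au}{\psi}. \tag{19}$$
Subtracting and multiplying by $(1+\varphi)(1+\psi)$ gives $v(\varphi^{-1}-\varphi)=u(\psi^{-1}-\psi)$. So there is a real $h$ with
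$$\varphi^{-1}-\varphi=hu,\qquad \psi^{-1}-\psi=hv.$$
If $h<0$, then $\varphi,\psi>1$, and (17) gives $d_0<0$. So $h\ge0$.

Suppose first that $u\ne v$. By reflection we may assume $u<v$. If $h=0$, then $\varphi=\psi=1$, and (19) gives $m=1/2$. If $h>0$, then
$$h(a'v-au)=\psi^{-1}-\varphi^{-1},\qquad h(v-u)=(\psi^{-1}-\varphi^{-1})(1+\varphi\psi).$$
In both cases (19) gives $m=1/(1+\varphi\psi)$. All the equations (3) hold, so $\sigma\in\mathcal T$.

Suppose finally that $u=v$. Then $\varphi=\psi$, $a=a'$, $b=b'$ and $x=y=g$. By (2),
$$e_3+g(g^2-e_2+m)=0.$$
On the vectors that are odd under the reflection $i\mapsto-i$, the matrix $A$ acts as
$$\begin{pmatrix}g&\sqrt b\\ \sqrt b&-\sqrt m\end{pmatrix}.$$
Both eigenvalues of this block belong to $\sigma$. The larger is positive, hence at least $\lambda_3$, and the smaller is at least $\lambda_5$. So $0<\sqrt m\le g-\lambda_3-\lambda_5$, and (5) gives
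$$\Phi_2=g\bigl((g-\lambda_3-\lambda_5)^2-m\bigr)\ge0.\qquad∎$$

### Proof of Theorem 1

Section 2 proves sufficiency and the necessity of (N). Let $\sigma$ be realizable with $\lambda_3>s$. The set of realizable lists is closed, so there is a least $\lambda_1^*\in[\lambda_2,\lambda_1]$ for which $\sigma^*=(\lambda_1^*,\lambda_2,\dots,\lambda_5)$ is realizable. This list is hard and minimal.

If $\sigma^*$ has sum zero and $A$ realizes it, then $\Phi_1(\sigma^*)=e_3(\sigma^*)=\frac13\operatorname{tr}A^3\ge0$. Otherwise Theorem 2 applies.

So either $\sigma^*\in\mathcal T$, which gives (D), or $\Phi_i(\sigma^*)\ge0$ for some $i$. In the latter case Lemma 3 gives $\Phi_i(\sigma)\ge0$. ∎

## 6. Complements

### Condition (D) cannot be omitted

Take the matrix (1) with
$$x=4,\qquad y=1,\qquad a=84,\qquad a'=111,\qquad b=b'=76,\qquad m=116.$$
By (2), its characteristic polynomial is
$$z^5-5z^4-459z^3+1488z^2+42752z-61248-152\sqrt{1081584}.$$
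Rounded to the nearest integer, it takes the following values.

| $z$ | $-15.6$ | $-15$ | $6.8$ | $7$ | $7.35$ |
|---|---|---|---|---|---|
| value | $-1600$ | $10818$ | $-284$ | $214$ | $-109$ |

Hence $-15.6<\lambda_5<-15$ and $6.8<\lambda_3<7<\lambda_2<7.35$. So $\lambda_3>s=5$, and (5) gives
$$\Phi_1<-1488+5(7.35^2+15.6^2)<0,\qquad \Phi_2<-1488+2.5\,(6.25+459+11.3^2)<0.$$
This realizable list violates (A), (B) and (C). So do the spectra of all nearby positive symmetric matrices. Thus (D) is needed on a set with nonempty interior.

### Condition (D) involves finitely many candidates

**Proposition 14.** *For fixed $\lambda_2,\dots,\lambda_5$, there are only finitely many $\lambda$ with $(\lambda,\lambda_2,\dots,\lambda_5)\in\mathcal T$.*

*Proof.* The matrices (3) satisfy (19), and for them the numbers in (17) and (18) are nonnegative. Reading the computation in Section 5 backwards, we see that each positive multiple $A$ of a matrix $T(u,v,h)$ has a certificate $Y$ as in Lemma 5.

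The matrices $A$ of this kind with the prescribed four lower eigenvalues form a semialgebraic set. This set is a finite union of connected analytic manifolds. Along an analytic arc in one of them, Rellich's theorem gives an analytic orthogonal diagonalization. Therefore
$$\dot A=KA-AK+\dot\lambda\,\xi\xi^\top,$$
where $K$ is skew-symmetric and $\xi$ is the unit Perron vector. The zero pattern of $A$ is constant, so
$$0=\operatorname{tr}(Y\dot A)=\dot\lambda\,\xi^\top Y\xi.$$
Since $\xi^\top Y\xi>0$, the Perron root is constant on each of the manifolds. ∎

### Two repeated eigenvalues

Lists with two repeated eigenvalues were studied in [5], where a region was left unresolved. For them the answer is a single quadratic inequality.

**Corollary 15.** *A hard list $(\lambda,\alpha,\alpha,\beta,\beta)$ is realizable if and only if $\lambda^2+4\alpha\beta\ge0$.*

*Proof.* For such a list $\Phi_2=\lambda(\lambda^2+4\alpha\beta)/4$, which gives sufficiency.

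For necessity we may assume that the list is minimal. If $s=0$, then $\Phi_2=e_3\ge0$ as above. Otherwise Theorem 2 gives a realization $W$ of the form (1).

The matrix $R=(W-\alpha I)(W-\beta I)$ has rank one. Put $X=x-\alpha-\beta$ and $X'=y-\alpha-\beta$. With indices $0,\dots,4$,
$$R_{01}=\sqrt a\,X,\quad R_{04}=\sqrt{a'}\,X',\quad R_{14}=\sqrt{aa'},\quad R_{12}=\sqrt b\,X,\quad R_{02}=\sqrt{ab}.$$
The identities $R_{00}R_{14}=R_{01}R_{04}$ and $R_{02}R_{14}=R_{04}R_{12}$ give $R_{00}=XX'$ and $a=XX'$. By symmetry, $a'=XX'$.

Since $R_{00}=\alpha\beta+a+a'$, we get $XX'=-\alpha\beta$. Finally $X+X'=\lambda$, so
$$\lambda^2+4\alpha\beta=(X-X')^2\ge0.\qquad∎$$
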